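\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\op}{\mathrm{op}}

\title{A clique density theorem for the Bollob\'as--Nikiforov\\ and Elphick--Linz--Wocjan eigenvalue sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

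\begin{abstract}
Let $S_\ell(G)$ be the sum of the squares of the $\ell$ largest positive adjacency eigenvalues of a graph $G$ with $m$ edges. The recently proved Bollob\'as--Nikiforov inequality says that $S_2(G)>(1-\frac1r)2m$ forces a copy of $K_{r+1}$. Elphick, Linz and Wocjan proposed an extension to more eigenvalues. We study how many copies are forced.

For every fixed $\ell$ and all large $r$, we determine asymptotically the minimum number of copies of $K_{r+1}$ in an $m$-edge graph with $S_\ell(G)\ge\sigma\cdot2m$, for every $\sigma$ with $1-\frac1r+\frac{C_\ell}{r^2}\le\sigma<1$. The minimum is given by disjoint unions of at most $\ell$ Lov\'asz--Simonovits graphs. For $\ell=2$ the constant $C_\ell$ can be any positive number. In particular, if $\ell\ge2$ and $S_\ell(G)\ge(1-\frac1r)2m+q$ with $2C_\ell m/r^2\le q\le m/(10r)$, then $G$ has at least
\[
\frac{\ell-1}{(r+1)!}\Big(\frac{rq}{\ell-1}\Big)^{(r+1)/2}
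\]
copies of $K_{r+1}$, and this is asymptotically sharp. The main tool is a splitting theorem, which replaces $\ell$ eigenvalues of one graph by the spectral radii of $\ell$ graphs.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem, an $n$-vertex graph with more than $(1-\frac1r)\frac{n^2}2$ edges contains $K_{r+1}$. The problem of counting the cliques above this threshold goes back to Rademacher and Erd\H os. Moon and Moser \cite{MM} and Bollob\'as \cite{Bol} gave lower bounds that are sharp at the densities of Tur\'an graphs. Lov\'asz and Simonovits \cite{LS} conjectured the answer at all densities. We call a complete multipartite graph a \emph{Lov\'asz--Simonovits graph} if its parts have equal size, apart from one that may be smaller. Razborov \cite{Raz} proved the conjecture for triangles, Nikiforov \cite{Nik11} for $K_4$, and Reiher in general.

\begin{theorem}[Reiher \cite{Rei}]
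For every $r\ge2$ and every edge density, the density of $K_{r+1}$ is asymptotically minimized by a Lov\'asz--Simonovits graph.
\end{theorem}

Versions in which the density of a larger clique is prescribed appear in \cite{LLZ,MWZ}.

\subsection{Spectral supersaturation}

Let $\lambda(G)=\lambda_1\ge\lambda_2\ge\cdots$ be the adjacency eigenvalues of an $m$-edge graph $G$. Put
\[
S_\ell(G)=\sum_{i\le\ell}(\lambda_i^+)^2,\qquad\text{where }\lambda_i^+=\max\{\lambda_i,0\}.
\]
Nikiforov \cite{Nik02} proved that $S_1(G)\le(1-\frac1r)2m$ if $G$ is $K_{r+1}$-free. In 2007, Bollob\'as and Nikiforov \cite{BN} conjectured the same bound for $S_2$. Lin, Ning and Wu \cite{LNW} settled the case $r=2$, and Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ} recently settled all cases. Zhang and Yuan \cite{ZY} showed that for $r\ge3$ the extremal graphs consist of one or two regular complete $r$-partite graphs and isolated vertices. Elphick, Linz and Wocjan \cite{ELW} proposed the bound for $S_\ell$ with $\ell$ as large as the clique number.

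The corresponding counting problem has mostly been studied for a single eigenvalue near the threshold. Let $F$ be a color-critical graph of order $f$ with $\chi(F)=r+1\ge4$. Fang, Lin and Zhai \cite{FLZ} counted the copies of $F$ at the threshold. Chen and Li \cite{CL} showed that a surplus $q=\lambda^2-(1-\frac1r)2m$ that is small compared with $\sqrt m$ forces order $q\,m^{(f-2)/2}$ copies, and they found the best constant. They left open the range where $q$ is much larger than $\sqrt m$. For triangles see \cite{CLT}, and for graphs of given order see \cite{CL2,WL}. Here we prove a counterpart of Reiher's theorem for the sums $S_\ell$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
 & Classical & Two eigenvalues & $\ell$ eigenvalues\\
\hline
Given & $n$ and $m$ & $m$ and $S_2$ & $m$ and $S_\ell$\\
Threshold problem & Tur\'an & \cite{BN,CLSTZ} & posed in \cite{ELW}\\
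Density theorem & \cite{Raz,Nik11,Rei} & Theorem \ref{thm:main} & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\caption{Threshold problems and density theorems for cliques.}
\end{table}

\subsection{Main results}

Throughout, $s=r+1$ and $\gamma=1-\frac1r$, and $k_j(G)$ is the number of $j$-cliques of $G$.

A \emph{weighted graph} $G$ is a finite set $V$ with weights $w_v\ge0$ and a symmetric function $A:V^2\to[0,1]$ that vanishes on the diagonal. It is \emph{simple} if $A$ takes only the values $0$ and $1$. An ordinary graph is simple and has all weights $1$. The eigenvalues of $G$ are those of the operator $(Af)(v)=\sum_uA(v,u)f(u)w_u$, and
\[
\hom(F,G)=\sum_{\phi:V(F)\to V}\ \prod_{i\in V(F)}w_{\phi(i)}\prod_{ij\in E(F)}A(\phi(i),\phi(j)).
\]
We write $t_j(G)=\hom(K_j,G)$ and $M(G)=t_2(G)$. For an ordinary graph, $t_j=j!\,k_j$ and $M=2m$. The ratios
\[
\sigma_\ell(G)=\frac{S_\ell(G)}{M(G)}<1\qquad\text{and}\qquad\kappa(G)=\frac{t_s(G)}{M(G)^{s/2}}
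\]
do not change when all weights are multiplied by a constant.

For $k\ge2$, $x>0$ and $0\le z\le x$, let $L(k,x,z)$ be the complete graph with $k$ vertices of weight $x$ and one of weight $z$. This is the weighted form of a Lov\'asz--Simonovits graph. It has one positive eigenvalue $\lambda$, and
\begin{equation}\label{eq:LS}
\lambda^2=(k-1)x\lambda+kxz,\qquad t_j=(k)_{j-1}\,x^{j-1}\big((k-j+1)x+jz\big),
\end{equation}
where $(k)_i=k(k-1)\cdots(k-i+1)$. Let $\cL_\ell$ be the family of disjoint unions of at most $\ell$ such graphs. For $\sigma<1$, define
\[
\Phi_\ell(\sigma)=\inf\{\kappa(L):L\in\cL_\ell,\ \sigma_\ell(L)\ge\sigma\}.
\]
By \eqref{eq:LS}, this is an explicit optimization in $3\ell$ variables.

\begin{theorem}\label{thm:main}
For every $\ell\ge1$ there are $C_\ell\ge0$ and $r_0$ such that the following holds for all $r\ge r_0$. If $G$ is a graph with $m\ge1$ edges and
\[
S_\ell(G)\ge\sigma\cdot2m,\qquad\text{where}\quad\sigma\ge1-\frac1r+\frac{C_\ell}{r^2},
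\]
then
\[
k_{r+1}(G)\ge\frac{\Phi_\ell(\sigma)}{(r+1)!}\,(2m)^{(r+1)/2}.
\]
The bound is asymptotically best possible for every such $\sigma<1$. One may take $C_1=0$, and $C_2$ may be any positive number, with $r_0$ depending on it.
\end{theorem}

The inequality holds for every $m$. On an initial part of the range it has a closed form.

\begin{corollary}\label{cor:explicit}
Let $\ell\ge2$ and let $r$ be sufficiently large. If $G$ has $m$ edges and $S_\ell(G)\ge(1-\frac1r)2m+q$, where $2C_\ell m/r^2\le q\le m/(10r)$, then
\[
k_{r+1}(G)\ge\frac{\ell-1}{(r+1)!}\Big(\frac{rq}{\ell-1}\Big)^{(r+1)/2}.
\]
This is attained asymptotically by the disjoint union of an $r$-partite Tur\'an graph and $\ell-1$ equal cliques.
\end{corollary}

This bound does not depend on $m$. So with two or more eigenvalues, the cheapest way to create a surplus is no longer to add edges inside a Tur\'an graph.

The substance of Theorem \ref{thm:main} is the case $\ell\ge2$. It rests on the next result, which needs no density assumption and is not specific to cliques.

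\begin{theorem}[Splitting theorem]\label{thm:split}
For every $\ell$ there is $C=C(\ell)\ge1$ with the following property. For every simple weighted graph $G$ and every $0<\eta<1$, there are weighted graphs $G_1,\dots,G_h$, with $0\le h\le\ell$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sum_iM(G_i)\le M(G)$;
\item $\sum_i\hom(F,G_i)\le\hom(F,G)$ for every graph $F$ with at least $C$ edges;
\item $\sum_i\big(\lambda^2(G_i)-(1-\eta)M(G_i)\big)\ge S_\ell(G)-(1-\eta)M(G)-(\ell-h)C^2\eta^2M(G)$.
\end{enumerate}
\end{theorem}

The error term in (iii) vanishes when $h=\ell$. This is what allows an exact result.

\begin{remark}
Theorem \ref{thm:main} has two limitations. It needs $r$ to be large in terms of $\ell$. For $\ell\ge2$, it also omits the first $C_\ell/r$ fraction of the range $1-\frac1r<\sigma<1$. In particular, it does not settle the threshold problem of \cite{ELW}.
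\end{remark}

\paragraph{Proof overview of Theorem \ref{thm:main}.}
There are four steps.

First, we lower the vertex weights until every row of $A$ is close to the span of the leading eigenvectors (Lemma \ref{lem:reg}).

Second, we show that the resulting graph is covered by at most $\ell$ near-cliques, which overlap little and have few edges between them (Claim \ref{cl:cover}).

Third, we separate the near-cliques by duplicating their common vertices. A second-order estimate shows that this loses nothing (Claim \ref{cl:second}), which proves Theorem \ref{thm:split}.

Last, we replace each piece by a Lov\'asz--Simonovits graph (Proposition \ref{prop:one}). If there are fewer than $\ell$ pieces, one small extra clique absorbs the error term (Claim \ref{cl:spare}).

\paragraph{New ingredients.}
The second and third steps carry the main new ideas. The near-cliques may have sizes of different orders. Also, a vertex lying in two of them costs nothing to first order, so stability alone cannot give an exact answer. We bound the error in every row on the scale of the smallest relevant eigenvalue, and then show that an overlap has a positive second-order cost.

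Several other ideas are borrowed. The first step is a continuous form of the deletion arguments in \cite{FLZ,CL}. The principle that a nearly positive semidefinite graph is close to a union of cliques is developed, in a different regime, in \cite{JMTZ}. Section \ref{sec:one} builds on the symmetrization of Zykov \cite{Zyk} and Bollob\'as \cite{Bol}. The improved range for $\ell=2$ uses the key lemma of \cite{CLSTZ}.

\paragraph{Organization.}
Section \ref{sec:pre} contains the tools. We prove Theorem \ref{thm:split} in Section \ref{sec:split}, and Theorem \ref{thm:main} and Corollary \ref{cor:explicit} in Section \ref{sec:main}. Section \ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted graphs and known inequalities}

We write $\int f=\sum_vw_vf(v)$ and $|U|=\int\one_U$, and we ignore vertices of weight zero. Norms and inner products are those of $L^2(w)$ for functions and $L^2(w\times w)$ for kernels. The operator norm is $\|\cdot\|_\op$. The row of a kernel $X$ at $v$ is $X_v$. In a simple weighted graph, $d(v)=|N(v)|$ and $\Delta=\max_vd(v)$. We denote by $T_k$ a complete graph on $k$ vertices of equal weight.

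Every weighted graph is a limit of ordinary graphs. Indeed, replace $v$ by $\lfloor nw_v\rfloor$ vertices and insert edges at random with the probabilities given by $A$. Then $t_j/n^j$ and $\lambda_i^+/n$ converge to the corresponding values for the weighted graph.

We use the standard formula
\begin{equation}\label{eq:var}
S_j(G)=\max\big\{2\ip AX-\|X\|^2:\ X\succeq0,\ \operatorname{rank}X\le j\big\}.
\end{equation}
The maximum is attained at $X=\sum_{i\le j}\lambda_i^+\phi_i\otimes\phi_i$, where the $\phi_i$ are orthonormal eigenvectors.

\begin{theorem}[Nikiforov \cite{Nik02}]\label{thm:nik}
If $G$ is $K_{r+1}$-free, then $\sigma_1(G)\le1-\frac1r$. Moreover, every graph with at least one edge satisfies $\sum_{j\ge2}(j-1)k_j(G)\lambda(G)^{-j}\ge1$.
\end{theorem}

\begin{lemma}[Moon--Moser \cite{MM}; see \cite{LS}]\label{lem:MM}
If a weighted graph has $t_1=1$ and $M\ge1-a$ with $0\le a\le\frac1r$, then $t_{r+1}\ge\prod_{i=1}^r(1-ia)$.
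\end{lemma}

The next lemma is used only in Section \ref{sec:two}.

\begin{lemma}[Coutinho et al.\ \cite{CLSTZ}; see {\cite[Lemma 2.2]{ZY}}]\label{lem:CP}
Let $(x_{ij})$ be the Gram matrix of vectors in $\mathbb R^2$ with non-negative first coordinates. Then
\[
(x_{ij}^2)+\sum_{i<j,\ x_{ij}<0}x_{ij}^2(e_i-e_j)(e_i-e_j)^T
\]
is a finite sum of matrices $yy^T$ with $y\ge0$ entrywise.
\end{lemma}

\subsection{Lov\'asz--Simonovits graphs}

\begin{lemma}\label{lem:LS}
Let $L=L(k,x,z)$ and $\xi(L)=r\lambda^2(L)-(r-1)M(L)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j\ge3$, the ratio $t_j/M^{j/2}$ is a non-decreasing function of $k+z/x$ with limit $1$. For $j=3$ it is strictly increasing.
\item For large $r$, we have $t_s(L)^{2/s}\ge\xi(L)$ and $\kappa(L)\ge3^{-s}\xi(L)/M(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=1$.

(i) The ratio is zero if $j>k+1$. Otherwise its logarithmic derivative in $z$ is $\frac j{k-j+1+jz}-\frac j{k-1+2z}$, which is positive for $0<z<1$. The limit follows from \eqref{eq:LS}.

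(ii) If $k<r$, then $\xi\le0$ by Theorem \ref{thm:nik}, so let $k\ge r$. Write $\lambda=k-1+\mu$. Then $\mu\lambda=kz$, so $\lambda^2=(k-1)^2+2kz-\mu^2$. As $M=k(k-1)+2kz$, we get
\[
\xi\le(k-1)(k-r)+2kz.
\]
If $k=r$, both bounds follow from $t_s=s!\,z\ge(s/3)^sz$ and $r(r-1)\le M\le s^2$.

Let $k>r$. Then $\kappa(L)\ge\kappa(T_s)\ge3^{-s}$ by (i), and $\xi\le M$. This gives the second bound.

For the first bound, $t_s^{2/s}$ is concave in $z$, so it suffices to compare it with $(k-1)(k-r)+2kz$ at $z=0$ and $z=1$. Both comparisons follow if $(n)_s^{2/s}\ge P+r$ for all $n\ge s$, where $P=n(n-r)\ge r$. Now
\[
(n)_s^2=\prod_{i=0}^r\big(P+i(r-i)\big).
\]
The factors with $2\le i\le r-2$ are at least $P+r$. For $r\ge64$, those with $i=0,1,8$ have product at least $P^2(P+7r)\ge(P+r)^3$. The same holds for $i=r,r-1,r-8$.
\end{proof}

The function $\Phi_h(\sigma)$ is non-decreasing in $\sigma$ and non-increasing in $h$.

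\begin{lemma}\label{lem:Phi}
Let $r$ be large and $\sigma=\gamma+\xi/r$ with $0\le\xi<1$. Then
\[
h^{1-s/2}\xi^{s/2}\le\Phi_h(\sigma)\le h^{1-s/2}.
\]
If $h\ge2$, then also $\Phi_h(\sigma)\le(h-1)^{1-s/2}\xi^{s/2}$.
\end{lemma}

\begin{proof}
Let $L\in\cL_h$ have $M=1$, $\sigma_h(L)\ge\sigma$ and components $L_i$. By Lemma \ref{lem:LS}, $\sum_it_s(L_i)^{2/s}\ge\sum_i\xi(L_i)\ge\xi$. Convexity gives the lower bound.

For the first upper bound, take $h$ equal copies of $T_k$ with $k$ large. For the second, fix $\xi'\in(\xi,1)$. Take a $T_r$ with $M=1-\xi'$ and $h-1$ copies of $T_k$, each with $M=\xi'/(h-1)$. Their union has $\sigma_h=\gamma+\xi'(\frac1r-\frac1k)\ge\sigma$ for large $k$. Now let $\xi'\to\xi$.
\end{proof}

\subsection{Regularization by lowering weights}

\begin{definition}
Let $H$ be a simple weighted graph with no isolated vertices and with $\lambda_j>0$. Let $X=\sum_{i\le j}\lambda_i\phi_i\otimes\phi_i$. We call $H$ \emph{$(\eta,j)$-tight} if
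\[
\|A_v-X_v\|^2\le\eta\,d(v)\qquad\text{for every vertex }v.
\]
\end{definition}

Let $\Pi$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_j$, and let $\Pi^\perp=I-\Pi$. Then $X_v=\Pi A_v$. In particular, $\|X_v\|^2\le d(v)$. Tightness is preserved when all weights are scaled.

\begin{lemma}\label{lem:reg}
Let $G$ be a simple weighted graph, let $0<\eta<1$, and let $\nu\ge0$. By lowering weights we can obtain a graph $H$ and an integer $0\le j\le\ell$ such that
\[
S_j(H)+(\ell-j)\nu-(1-\eta)M(H)\ge S_\ell(G)-(1-\eta)M(G).
\]
Moreover, if $j\ge1$, then $\lambda_j(H)>\sqrt\nu$ and $H$ is $(\eta,j)$-tight.
\end{lemma}

\begin{proof}
Among all weightings bounded by that of $G$, choose one, $w$, that maximizes
\[
\Psi=\sum_{i\le\ell}\max\{(\lambda_i^+)^2,\nu\}-(1-\eta)M.
\]
Let $H$ be the resulting graph with its isolated vertices removed. Let $j$ be the number of $i\le\ell$ with $\lambda_i>\sqrt\nu$. Only tightness needs proof.

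Since $A$ is $0/1$-valued, $2AX-X^2-(1-\eta)A=\eta A-(A-X)^2$ entrywise. So for all $0\le w'\le w$, formula \eqref{eq:var} gives
\[
\Psi(w)\ge\Psi(w')\ge(\ell-j)\nu+\sum_{u,v}w'_uw'_v\big(\eta A(u,v)-(A(u,v)-X(u,v))^2\big),
\]
with equality at $w'=w$. Hence the derivative of the last sum in $w'_v$ is non-negative at $w$. This is the required inequality.
\end{proof}

\begin{lemma}\label{lem:deg}
Let $j\le\ell$, and let $\eta$ be small in terms of $\ell$. Then every $(\eta,j)$-tight graph has $\Delta=O_\ell(\sqrt M)$.
\end{lemma}

\begin{proof}
Each unit vector $A_y/\sqrt{d(y)}$ is within $\sqrt\eta$ of the unit ball of the range of $\Pi$. So the vertices fall into $n_0=n_0(\ell)$ classes such that
\[
|N(y)\cap N(y')|\ge0.9\sqrt{d(y)d(y')}
\]
within each class. Some class $U$ has weight $t\ge\Delta/n_0$. Fix $y_0\in U$, and put $N=N(y_0)$ and $d=|N|$. Every $y\in U$ has $d(y)\le2d$ and $|N(y)\cap N|\ge0.8d$.

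Applying the Cauchy--Schwarz inequality to each row gives
\begin{align*}
\ip{\one_U}{X\one_N}&\ge0.8td-td\sqrt{2\eta}\ge td/2,\\
\ip{\one_U}{X\one_U}&\le t\sqrt{2dt},\\
\ip{\one_N}{X\one_N}&\le d^2+d\sqrt{\eta n_0td}.
\end{align*}
As $X\succeq0$, the square of the first quantity is at most the product of the other two. This yields $\frac1{4\sqrt2}\le\sqrt{d/t}+\sqrt{\eta n_0}$, so $d\ge t/100$. Therefore $M\ge0.8td\ge\Delta^2/(125n_0^2)$.
\end{proof}

\section{Proof of the splitting theorem}\label{sec:split}

The following statement for tight graphs has no error term.

\begin{proposition}\label{prop:split}
There is $C=C(\ell)\ge1$ with the following property. Let $1\le j\le\ell$, and let $H$ be $(\eta,j)$-tight with $\lambda_j\ge C\eta\sqrt{M(H)}$. Then there are weighted graphs $G_1,\dots,G_h$ with $h\le j$ that satisfy \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:split} for $H$, and
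\begin{equation}\label{eq:split}
\sum_i\big(\lambda^2(G_i)-(1-\eta)M(G_i)\big)\ge S_j(H)-(1-\eta)M(H).
\end{equation}
\end{proposition}

Theorem \ref{thm:split} follows. Apply Lemma \ref{lem:reg} with $\nu=C^2\eta^2M(G)$. If $j=0$, take $h=0$. Otherwise apply Proposition \ref{prop:split} to $H$, and use $\ell-h\ge\ell-j$.

We now prove the proposition. Scale so that $M(H)=1$, and write $\lambda=\lambda_j\le1$. If no constant works, then there is a sequence of counterexamples with $C\to\infty$, and so with $\eta=o(\lambda)$. We pass to subsequences freely. All estimates below are uniform over the vertices.

By Lemma \ref{lem:deg},
\begin{equation}\label{eq:row}
\|\Pi^\perp A_v\|^2=O(\eta)\qquad\text{for all }v.
\end{equation}
The unit vector $\psi=A_v/\sqrt{d(v)}$ has $\|\Pi^\perp\psi\|^2\le\eta$, and $\|A\|_\op\le1$. Hence
\begin{equation}\label{eq:mindeg}
d(v)\ge\ip\psi{A\psi}\ge(1-\eta)\lambda-\eta\ge\lambda/2.
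\end{equation}

\subsection{Covering by near-cliques}

\begin{claim}\label{cl:cells}
There is a partition of $V$ into $O(1)$ cells with the following property. For each cell $P$ there is a union of cells $N_P$ such that $|N(v)\triangle N_P|=O(\eta)$ for all $v\in P$.
\end{claim}

\begin{proof}
Put $n=2^\ell+1$. Suppose that $n$ neighborhoods have pairwise symmetric differences of weight more than $2^n\rho$. Then any two of them differ on an atom of their Venn diagram of weight at least $\rho$.

Form the incidence matrix of the $n$ neighborhoods against the atoms of weight at least $\rho$. Its rows are distinct. A $0/1$ matrix of rank at most $\ell$ has at most $2^\ell$ distinct rows, so there is a nonsingular submatrix of order $\ell+1$. Its least singular value is at least some $c=c(\ell)>0$.

Let $v_0,\dots,v_\ell$ index the rows of this submatrix. Since $\operatorname{rank}X\le\ell$, there is a unit vector $(a_i)$ with $\sum_ia_iX_{v_i}=0$. By \eqref{eq:row},
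\[
c^2\rho\le\Big\|\sum_ia_iA_{v_i}\Big\|^2=\Big\|\sum_ia_i\Pi^\perp A_{v_i}\Big\|^2=O(\eta).
\]
Taking a maximal separated family, we find at most $2^\ell$ neighborhoods such that every neighborhood is within $O(\eta)$ of one of them. Group the vertices accordingly, and refine this partition by the Venn diagram of these neighborhoods.
\end{proof}

\begin{claim}\label{cl:cover}
There are sets $V_1,\dots,V_h$ with $h\le j$ and a number $\tau=o(\lambda)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|V_i|=\Omega(\lambda)$ for each $i$;
\item each $N(v)$ differs from $\bigcup_{i:\,v\in V_i}V_i$ in weight at most $\tau$;
\item the set $Z$ of vertices lying in at least two of the $V_i$ has $|Z|\le\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Heavy cells.} Along a subsequence, the number of cells and the relations $Q\subseteq N_P$ are fixed. We may also assume that each cell is either \emph{heavy}, of weight $\Omega(\lambda)$, or \emph{light}, of weight $o(\lambda)$.

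Let $P$ and $Q$ be heavy. By \eqref{eq:row} and Claim \ref{cl:cells}, the average of $X$ over $P\times Q$ tends to $1$ if $Q\subseteq N_P$, and to $0$ otherwise. The matrix of these averages is positive semidefinite of rank at most $j$, and so is its $0/1$ limit. The limit is therefore the Gram matrix of vectors of length $0$ or $1$, any two of which are equal or orthogonal.

A zero vector would give vertices of degree $o(\lambda)$, contrary to \eqref{eq:mindeg}. So the heavy cells combine into disjoint sets $U_1,\dots,U_h$, with $h\le j$, such that
\begin{equation}\label{eq:core}
|N(y)\triangle U_i|=o(\lambda)\qquad\text{for all }y\in U_i.
\end{equation}
The set $U_0$ of remaining vertices has weight $o(\lambda)$. By \eqref{eq:row} and \eqref{eq:core}, $\|\Pi^\perp\one_{U_i}\|=o(\sqrt\lambda)$.

\emph{Arbitrary vertices.} Fix any vertex $v$. Put
\[
c_i=c_i(v)=\frac{|N(v)\cap U_i|}{|U_i|},\qquad g=\sum_{i=1}^h(A_v-c_i)\one_{U_i}.
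\]
Then $|g|\le1$, the integral of $g$ over each $U_i$ is zero, and
\[
\|g\|^2=\sum_ic_i(1-c_i)|U_i|,\qquad\int|g|=2\|g\|^2,\qquad\|\Pi^\perp g\|=o(\sqrt\lambda).
\]
For $y\notin U_0$, we have $(Ag)(y)=o(\lambda)$ by \eqref{eq:core}. Hence
\[
(Xg)(y)=(Ag)(y)-\ip{\Pi^\perp A_y}{\Pi^\perp g}=o(\lambda).
\]
It follows that $\lambda\|\Pi g\|^2\le\ip g{Xg}\le o(\lambda)\|g\|^2$. Thus $\|g\|^2\le2\|\Pi^\perp g\|^2=o(\lambda)$, and so $\min\{c_i,1-c_i\}|U_i|=o(\lambda)$ for every $i$.

Set $V_i=\{v:c_i(v)>\frac12\}$. By \eqref{eq:core}, $U_i\subseteq V_i\subseteq U_i\cup U_0$. Properties (i)--(iii) follow.
\end{proof}

\subsection{The second-order cost of an overlap}

Let $A_i$ be the restriction of $A$ to $V_i\times V_i$, extended by zero. Let $\mu_i$ be its largest eigenvalue. Write
\[
A=\sum_iA_i+E_1-E_2,
\]
where $E_1$ is the indicator of the edges that lie inside no $V_i$. Then $0\le E_2\le\ell$, and $E_2$ is supported on $Z\times Z$. Put
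\[
a=|Z|,\qquad\alpha=\sum_{i<i'}|V_i\cap V_{i'}|^2,\qquad b=\iint E_1.
\]
We have $a^2\le\ell^2\alpha$ and $\iint E_2\le\alpha$.

\begin{claim}\label{cl:second}
We have $S_j(H)\le\sum_i\mu_i^2-2\alpha+o(1)(\alpha+b)$.
\end{claim}

\begin{proof}
\emph{The pieces.} The kernel $\one_{V_i}\otimes\one_{V_i}-A_i$ is non-negative and has row integrals at most $\tau$. So $\mu_i=|V_i|+O(\tau)$, and the other eigenvalues of $A_i$ have modulus at most $\tau$.

Let $p_i\ge0$ be the Perron vector of $A_i$ with $\|p_i\|^2=\mu_i$. By the eigenvalue equation, its values on $V_i$ differ by at most $\tau\max p_i/\mu_i$. Hence $p_i=1+O(\tau/|V_i|)$ on $V_i$. Consequently, $R_i=A_i-p_i\otimes p_i$ satisfies
\[
R_ip_i=0,\qquad\|R_i\|_\op\le\tau,\qquad\|(R_i)_v\|^2=O(\tau).
\]

\emph{The remainder.} Put $X_0=\sum_ip_i\otimes p_i$ and $R=A-X_0=\sum_iR_i+E_1-E_2$. By Claim \ref{cl:cover}, the row integrals of $E_1$ and $E_2$ are $O(\tau)$. So $\|R\|_\op=O(\tau)$.

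For $i'\ne i$, only the columns of $R_{i'}$ indexed by $Z$ contribute to $R_{i'}p_i$. Therefore
\[
\|R_{i'}p_i\|^2=O(\tau a^2),\qquad\|E_1p_i\|^2=O(\tau b),\qquad\|E_2p_i\|^2=O(a^3).
\]
Let $\Pi_0$ be the projection onto the span of the $p_i$, and let $\Pi_1=I-\Pi_0$. The unit vectors $p_i/\sqrt{\mu_i}$ have pairwise inner products $O(a/\lambda)=o(1)$. Hence
\begin{equation}\label{eq:RP}
\|R\Pi_0\|^2=O(\tau/\lambda)(a^2+b)=o(1)(\alpha+b).
\end{equation}

\emph{Comparison.} With $Y=X-X_0$,
\[
S_j(H)=2\ip AX-\|X\|^2=\big(2\ip A{X_0}-\|X_0\|^2\big)+\big(2\ip RY-\|Y\|^2\big).
\]
As $\ip{p_i}{Ap_i}=\mu_i^2$, the first bracket equals
\[
\sum_i\mu_i^2-2\sum_{i<i'}\ip{p_i}{p_{i'}}^2=\sum_i\mu_i^2-(2+o(1))\alpha.
\]
For the second bracket, note that $X\preceq X^2/\lambda$ as operators and that $X\Pi_1=Y\Pi_1$. So
\[
\ip{\Pi_1R\Pi_1}Y=\ip R{\Pi_1X\Pi_1}\le\|R\|_\op\operatorname{tr}(\Pi_1X\Pi_1)\le\frac{\|R\|_\op}\lambda\|Y\|^2\le\frac14\|Y\|^2.
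\]
Also $\|R-\Pi_1R\Pi_1\|\le2\|R\Pi_0\|$. Thus the second bracket is at most
\[
4\|R\Pi_0\|\|Y\|-\tfrac12\|Y\|^2\le8\|R\Pi_0\|^2.
\]
Now \eqref{eq:RP} proves the claim.
\end{proof}

\subsection{Separating the near-cliques}

Put $\delta=1/(8\ell^3)$. Let $G_i$ be obtained from $H[V_i]$ by multiplying the values of $A$ on $Z\times Z$ by $1-\delta$.

Consider a map $V(F)\to V$. If its image lies in two of the sets $V_i$, then it lies in $Z$. Its total contribution to $\sum_i\hom(F,G_i)$ is then at most $\ell(1-\delta)^{e(F)}$ times its contribution to $\hom(F,H)$. Every other map is counted at most once. This proves (ii) when $e(F)$ is large in terms of $\ell$.

Using $p_i$ as a test vector gives $\lambda^2(G_i)\ge\mu_i^2-4\delta a^2$. So $\sum_i\lambda^2(G_i)\ge\sum_i\mu_i^2-\alpha/2$. Moreover, $\sum_iM(G_i)\le1-b+\alpha$. By Claim \ref{cl:second}, the left side of \eqref{eq:split} exceeds the right side by at least
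\[
\tfrac32\alpha+(1-\eta)(b-\alpha)-o(1)(\alpha+b)\ge0.
\]

It remains to arrange (i). Suppose that $M'=\sum_iM(G_i)>1$. The same computation with $\eta$ replaced by $0$ gives
\[
0\le M'-\sum_i\lambda^2(G_i)\le1-S_j(H).
\]
Scale all weights down until $M'=1$. This inequality persists, and it is then equivalent to \eqref{eq:split}. Property (ii) also persists. So the late terms of our sequence are not counterexamples, and Proposition \ref{prop:split} is proved. \qed

\section{Proof of the density theorem}\label{sec:main}

From now on, $r$ is large.

\subsection{Replacing a single piece}\label{sec:one}

\begin{proposition}\label{prop:one}
For every weighted graph $G$ with $M(G)>0$, there is $L\in\cL_1$ such that $M(L)=M(G)$, $\lambda(L)\ge\lambda(G)$ and $t_s(L)\le t_s(G)$.
\end{proposition}

We replace the spectral radius by the linear quantity
\[
B=\sum_{j\ge2}\frac{j-1}{j!}\,t_j,
\]
and then symmetrize two weights at a time.

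\begin{lemma}\label{lem:sym}
Let $f$ and $g$ be affine functions of $(M,B,t_s)$, and let $I\subset(0,\infty)$ be a compact interval. Let $\cC$ be the family of simple weighted graphs with $M\in I$, $f=0$ and $g\le0$. Suppose that $\cC\ne\varnothing$ and $\inf_\cC(B-M/2)>0$. Then $\cC$ contains some $T_j$, or a graph for which $M$ is an endpoint of $I$.
\end{lemma}

\begin{proof}
Assume that the second alternative fails. Take a member of $\cC$ with the fewest vertices, say $n$. It has no isolated vertex.

Suppose that $u$ and $v$ are distinct non-adjacent vertices. Every $t_j$ is affine in $(w_u,w_v)$. Move this pair in a nonzero direction along which $f$ is constant and $g$ does not increase. Either a weight decreases or $M$ increases. So we reach a zero weight or an endpoint of $I$, a contradiction. Hence the graph is complete.

Complete weighted graphs satisfy Newton's inequality $t_1t_3\le t_2^2$ and Maclaurin's inequalities $t_j\le t_3^{j/3}$ for $j\ge3$. By the latter and our hypothesis, $t_3$ is bounded away from zero on the weightings of $K_n$ that lie in $\cC$. By the former, these weightings form a compact set. Choose one that minimizes $g$, then $t_1$, then $t_2$. All its weights are positive.

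Suppose that $w_u\ne w_v$. Every $t_j$ is affine in $(w_u+w_v,\,w_uw_v)$, and this pair can be varied freely in a neighborhood of its value. Take a line through it on which $f$ is constant. By minimality, $g$, $t_1$ and $t_2$ are constant on this line. This is impossible, because $t_1$ and $t_2$ determine the pair. So all weights are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
If $\sigma_1(G)\le\gamma$, take $L=T_r$. Otherwise, by continuity, there is $L=L(k,x,z_0)$ with $k\ge r$ that has the same $M$ and $\lambda$ as $G$. We show that such an $L$ can be chosen with $t_s(L)\le t_s(G)$.

It suffices to treat ordinary graphs $G$. Indeed, $\sigma_1(L)\ge M/t_1^2\ge1-\frac1k$. So $k$ stays bounded along an approximating sequence, and we can take a limit.

Scale so that $\lambda(G)=\lambda(L)=1$. Then $\frac1k\le x\le\frac1{k-1}$, and $B(G)\ge1$ by Theorem \ref{thm:nik}. For a complete weighted graph,
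\[
\det(I-A)=\prod_v(1+w_v)\Big(1-\sum_v\frac{w_v}{1+w_v}\Big)=1-B,
\]
so $B(L)=1$. Keep $k$ and $x$ fixed, and write $L_z=L(k,x,z)$. Say that a simple weighted graph $H$ \emph{beats} $L_z$ if
\[
M(H)=M(L_z),\qquad B(H)\ge B(L_z),\qquad t_s(H)<t_s(L_z).
\]
It suffices to show that no graph beats any $L_z$.

\emph{The endpoints.} Let $z\in\{0,x\}$, so that $L_z=T_n$ with $n\ge r$. The case $n=r$ is trivial, so let $n>r$. Put $M_0=M(L_z)=1+O(1/r)$, and scale every $T_j$ to have $M=M_0$. For $j\ge r$, we have $t_s(T_j)=M_0^{s/2}\varphi(1/j)$ and $B(T_j)=\beta(1/j)$, where
\[
\varphi(u)=(1-u)^{-s/2}\prod_{i=1}^r(1-iu),\qquad\beta(u)=1+(1+u\rho)^{1/u-1}\big((1-u)\rho-1\big),
\]
and $\rho=\sqrt{M_0/(1-u)}$.

The function $\beta$ is analytic in $(u,M_0)$ near $(0,1)$, and its $u$-derivative at that point is $-e/2$. So $\beta'<0$ and $\beta''/\beta'=O(1)$ on $[0,1/r]$.

On $(0,1/r)$, put $a_i=\frac i{1-iu}$, $\Sigma=\sum_{i=1}^ra_i$ and $y=-\varphi'/\varphi$. Then $0<\Sigma-s\le y\le\Sigma$ and $y'\le a_r\Sigma$. Hence
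\[
\frac{\varphi''}\varphi=y^2-y'\ge\Sigma(\Sigma-a_r-2s)\ge y\Big(\binom r2-2s\Big).
\]
For large $r$, this gives $\varphi''>\varphi'\beta''/\beta'$. That is, $\varphi$ is an increasing convex function of $\beta$. Its tangent at $u=1/n$ provides $\theta>0$ such that
\begin{equation}\label{eq:tangent}
t_s(T_j)-\theta B(T_j)\ge c_0:=t_s(T_n)-\theta B(T_n)
\end{equation}
for all $j\ge r$. By Lemma \ref{lem:LS}(i), this also holds for $2\le j<r$. The case $j=2$ gives $c_0\le-\theta M_0/2$.

A graph that beats $T_n$ has $t_s-\theta B=c_0-\eps$ for some $\eps>0$. Apply Lemma \ref{lem:sym} with
\[
f=M-M_0,\qquad g=t_s-\theta B-c_0+\eps,\qquad I=[M_0/2,\,2M_0].
\]
Its hypothesis holds because $B-M/2\ge\eps/\theta$ on $\cC$. We obtain a $T_j$ that violates \eqref{eq:tangent}.

\emph{The interior.} All $t_j(L_z)$ are affine in $z$. So there are affine functions $F_1,F_2$ with $B(L_z)=F_1(M(L_z))$ and $t_s(L_z)=F_2(M(L_z))$. Suppose that $H$ beats some $L_z$. Put
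\[
f=B-F_1(M)-c_1,\qquad g=t_s-F_2(M)+\eps,\qquad I=[M(L_0),M(L_x)],
\]
where $c_1\ge0$ and $\eps>0$ are chosen so that $f(H)=g(H)=0$.

Every member of $\cC$ beats some $L_z$, and so has $B-M/2\ge t_3(L_0)/3>0$. By Lemma \ref{lem:sym} and the endpoint case, some $T_j$ beats some $L_z$ with $0<z<x$. By Lemma \ref{lem:LS}(i), the inequality $B(T_j)\ge B(L_z)$ forces $j\ge k+1$. But then $t_s(T_j)\ge t_s(L_z)$, a contradiction.
\end{proof}

In particular, the lower bound in Theorem \ref{thm:main} holds for $\ell=1$ with $C_1=0$.

\subsection{Recombining the pieces}\label{sec:many}

Fix $\eta=3/r$. The next claim shows that the edges lost in the splitting do no harm.

\begin{claim}\label{cl:trade}
Let $\sigma\ge\gamma$, $\sigma'<1$ and $0<M'\le1$. If $(\sigma'-1+\eta)M'\ge\sigma-1+\eta$, then $\sigma'\ge\sigma$ and $(M')^{s/2}\Phi_h(\sigma')\ge\Phi_h(\sigma)$ for every $h\ge1$.
\end{claim}

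\begin{proof}
Multiply all edge values of some $L\in\cL_h$ by $\theta\in(0,1]$. This multiplies $\sigma_h$ by $\theta$ and $\kappa$ by $\theta^{s(s-2)/2}$. Applying Proposition \ref{prop:one} to each component, we get
\[
\Phi_h(\theta\sigma')\le\theta^{s(s-2)/2}\Phi_h(\sigma').
\]
We have $\sigma-1+\eta\ge\frac2r\ge\frac1{s-2}$. So the hypothesis and Bernoulli's inequality give
\[
\frac{\sigma'}\sigma\ge1+\frac{1/M'-1}{s-2}\ge(M')^{-1/(s-2)}.
\]
Take $\theta=\sigma/\sigma'$.
\end{proof}

Combining Claim \ref{cl:trade} with Proposition \ref{prop:one}, we obtain the following for any weighted graphs $G_1,\dots,G_h$ with $\sum_iM(G_i)\le1$ and any $\sigma\ge\gamma$:
\begin{equation}\label{eq:transfer}
\sum_i\big(\lambda^2(G_i)-(1-\eta)M(G_i)\big)\ge\sigma-1+\eta\quad\Longrightarrow\quad\sum_it_s(G_i)\ge\Phi_h(\sigma).
\end{equation}
Note that the hypothesis forces $h\ge1$ and $\sum_iM(G_i)>0$.

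\begin{claim}\label{cl:spare}
Let $\ell\ge2$ and $D\ge1$, and let $r$ be large in terms of both. If $\gamma+(1+4\ell^2)D/r^2\le\sigma<1$, then
\[
\Phi_\ell(\sigma)\le\Phi_{\ell-1}(\sigma-D/r^2).
\]
\end{claim}

\begin{proof}
Write $\sigma-D/r^2=\gamma+\xi/r$. If $\xi\ge1-\frac1{2\ell}$, then Lemma \ref{lem:Phi} gives
\[
\Phi_{\ell-1}(\sigma-D/r^2)\ge(\ell-1)^{1-s/2}\xi^{s/2}\ge\ell^{1-s/2}\ge\Phi_\ell(\sigma).
\]

Now let $\xi<1-\frac1{2\ell}$. Put $u=2\ell D/r$, so that $\xi\ge2\ell u$. Take any $L\in\cL_{\ell-1}$ with $\sigma_{\ell-1}(L)\ge\gamma+\xi/r$. By Lemma \ref{lem:Phi}, $\kappa(L)\ge(2u)^{s/2}$.

Scale $L$ to have $M=1-u$, and add a disjoint $T_k$ with $M=u$. Call the union $L'$. Since $u(1-\xi)/r>D/r^2$, for large $k$ we have
\[
1-\sigma_\ell(L')\le(1-u)\frac{1-\xi}r+\frac uk\le1-\sigma.
\]
Finally, $(1-u)^{s/2}\le e^{-\ell D}\le\frac12$. So $\kappa(L')\le(1-u)^{s/2}\kappa(L)+u^{s/2}\le\kappa(L)$.
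\end{proof}

We can now prove the lower bound in Theorem \ref{thm:main} for $\ell\ge2$, and we do so for all simple weighted graphs. Let $C$ be the constant of Theorem \ref{thm:split}. Put $D=9\ell C^2$ and $C_\ell=(1+4\ell^2)D$, and let $r$ be large.

Scale so that $M(G)=1$, and apply Theorem \ref{thm:split}. By (ii) for $F=K_s$ and by \eqref{eq:transfer},
\[
\kappa(G)\ge\Phi_h\big(\sigma-9(\ell-h)C^2/r^2\big).
\]
If $h=\ell$, this is the desired bound. If $h<\ell$, the right side is at least $\Phi_{\ell-1}(\sigma-D/r^2)$, which is at least $\Phi_\ell(\sigma)$ by Claim \ref{cl:spare}.

\subsection{Two eigenvalues near the threshold}\label{sec:two}

Fix $\delta>0$. We show that $C_2$ can be replaced by $\delta$. In this subsection, asymptotic notation refers to $r\to\infty$.

\begin{claim}\label{cl:noise}
Let $H$ be $(\eta,j)$-tight, where $j$ is the number of positive eigenvalues among $\lambda_1,\lambda_2$. Suppose that $M(H)=1$, $\lambda_2^+=O(1/r)$ and $S:=S_2(H)\ge\gamma+\delta/r^2$. Then $t_s(H)^{2/s}=\Omega(r^{-4/5})$.
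\end{claim}

\begin{proof}
Write $X(u,v)=p(u)\cdot p(v)$, where
\[
p=(p_1,p_2)=\Big(\sqrt{\lambda_1}\,\phi_1,\ \sqrt{\lambda_2^+}\,\phi_2\Big),\qquad p_1\ge0.
\]
We have $\lambda_i^+p_i(v)^2\le\|X_v\|^2\le\Delta$ and $\int p_i^2=\lambda_i^+$. So $\int p_i^4\le\Delta$, and Lemma \ref{lem:deg} gives $\int|p|^4=O(1)$.

\emph{Rounding the directions.} Put $\eps=r^{-1/10}$. Consider the rays in the closed right half-plane with slopes $0$, $\pm\infty$ and $\pm(1+\eps)^i$, where $|i|\le\lceil\log_{1+\eps}r\rceil$. There are $n=O(r^{1/10}\log r)$ of them.

Write each $p(v)$ as a convex combination of two points on consecutive rays. Keep the first coordinate fixed, unless one of the two rays is vertical, in which case keep the second fixed. Split $v$ into two non-adjacent twins that carry these points, with weights in the corresponding proportion.

This does not change $M$, $t_s$, $\ip AX=S$ or $\int p_1p_2=0$. It increases $\int p_1^2$ by at most $\lambda_2^+/r^2$, and $\int p_2^2$ by at most $\eps^2\lambda_2^++r^{-2}$. From now on, $p$ and $X$ denote the rounded objects. They satisfy
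\[
\|X\|^2=S+o(r^{-2}),\qquad\int p_2^2=O(1/r),\qquad\int|p|^4=O(1).
\]
By the Cauchy--Schwarz inequality, $\iint AX_+^2\ge S^2$, where $X_+^2$ is taken entrywise. Hence
\begin{equation}\label{eq:surplus}
\iint AX_+^2-\gamma\|X\|^2\ge\frac\delta{2r^2}.
\end{equation}

\emph{Decomposition.} Discard the vertices with $p(v)=0$. For each occupied ray $c$, let $u_c$ be its unit vector, and let $m_c$ be the integral of $|p|^2$ over its vertices.

Apply Lemma \ref{lem:CP} to the vectors $\sqrt{m_c}\,u_c$. Write the resulting matrix as $Q=\sum_i\rho_i\pi_i\pi_i^T$, where $\rho_i>0$ and the $\pi_i$ are probability vectors. Summing all entries gives $\sum_i\rho_i=\|X\|^2\le2$.

For $v$ on the ray $c$, put $f_i(v)=|p(v)|^2\pi_i(c)/m_c$. Then $\int f_i=1$, and $\sum_i\rho_if_i\otimes f_i\ge X_+^2$ entrywise. So \eqref{eq:surplus} gives
\begin{equation}\label{eq:mix}
\sum_i\rho_i\big(\ip{f_i}{Af_i}-\gamma\big)\ge\frac\delta{2r^2}.
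\end{equation}

\emph{Most of the $f_i$ are spread out.} Put $T=\sum_cm_c=\Theta(1)$ and
\[
\chi_i=T\sum_c\frac{\pi_i(c)^2}{m_c}=T\int\frac{f_i^2}{|p|^2}\ge1.
\]
If $u_c\cdot u_{c'}<0$, then $|u_c\cdot u_{c'}|$ is at most the modulus of the second coordinate of $u_{c'}$. Therefore $Q_{cc}\le m_c^2+m_c\int p_2^2$, and
\[
\sum_i\rho_i(\chi_i-1)\le T^2-\|X\|^2+O(n/r)=O(n/r).
\]
So the indices with $\chi_i>r^{1/5}$ have total $\rho$-weight $o(1/r)$. Since $\ip{f_i}{Af_i}-\gamma\le1/r$, they contribute $o(r^{-2})$ to \eqref{eq:mix}. Hence some $f=f_i$ has $\chi_i\le r^{1/5}$ and $\ip f{Af}\ge\gamma+r^{-3}$.

\emph{Counting.} Let $H_f$ be $H$ with its weights multiplied by $f$. Lemma \ref{lem:MM} gives $t_s(H_f)\ge r^{-2}r!/r^r\ge3^{-s}$. Two applications of H\"older's inequality give
\[
t_s(H_f)\le t_s(H)^{1/4}\Big(\int f^{4/3}\Big)^{3s/4},\qquad\int f^{4/3}\le\Big(\int\frac{f^2}{|p|^2}\Big)^{2/3}\Big(\int|p|^4\Big)^{1/3}=O(r^{2/15}).
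\]
Thus $t_s(H)^{1/(4s)}=\Omega(r^{-1/10})$, as claimed.
\end{proof}

Now let $M(G)=1$ and $S_2(G)\ge\sigma\ge\gamma+\delta/r^2$. Apply Lemma \ref{lem:reg} with $\ell=2$ and $\nu=0$. Since $\sigma-1+\eta>0$, we get $j\ge1$ and a tight graph $H$. By Claim \ref{cl:trade}, $\sigma'=\sigma_2(H)\ge\sigma$, and it suffices to prove that $\kappa(H)\ge\Phi_2(\sigma')$. Rescale so that $M(H)=1$, and let $C_2$ be the constant from Section \ref{sec:many}. There are three cases.
\begin{itemize}
\item If $\lambda_2(H)\ge C\eta$, the bound follows from Proposition \ref{prop:split} and \eqref{eq:transfer}.
\item If $\sigma'\ge\gamma+C_2/r^2$, it was proved in Section \ref{sec:many}.
\item Otherwise, Lemma \ref{lem:Phi} gives $\Phi_2(\sigma')^{2/s}\le C_2/r$, while Claim \ref{cl:noise} gives $\kappa(H)^{2/s}=\Omega(r^{-4/5})$.
\end{itemize}
This completes the proof of the lower bound in Theorem \ref{thm:main}.

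\subsection{Sharpness and the explicit formula}

Take $L\in\cL_\ell$ with $\sigma_\ell(L)\ge\sigma$ and with $\kappa(L)$ close to $\Phi_\ell(\sigma)$. Its blow-ups are disjoint unions of complete multipartite graphs. Letting $\kappa(L)\to\Phi_\ell(\sigma)$, we obtain graphs with $m\to\infty$ such that
\[
S_\ell\ge(\sigma-o(1))\,2m\qquad\text{and}\qquad s!\,k_s=(\Phi_\ell(\sigma)+o(1))(2m)^{s/2}.
\]
So Theorem \ref{thm:main} is asymptotically best possible.

For Corollary \ref{cor:explicit}, put $\xi=rq/(2m)\le\frac1{20}$ and $F_0(t)=(\ell-1)^{1-s/2}\max\{t,0\}^{s/2}$. We must show that $\Phi_\ell(\gamma+\xi/r)=F_0(\xi)$. The upper bound, with the stated construction, is in Lemma \ref{lem:Phi}.

For the lower bound, let $L\in\cL_\ell$ have $M=1$ and $\sigma_\ell(L)\ge\gamma+\xi/r$. Some component $L_1$ has $M(L_1)\ge1/\ell$. Put $a=\max\{\xi(L_1),0\}$. Apply the second bound of Lemma \ref{lem:LS}(ii) to $L_1$, and the first to the other components. This gives
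\[
t_s(L)\ge3^{-s}\ell^{1-s/2}a+F_0(\xi-a).
\]
The function $F_0$ is convex, and for large $r$,
\[
F_0'(\xi)\le\frac s2(10\ell)^{1-s/2}\le3^{-s}\ell^{1-s/2}.
\]
Hence $t_s(L)\ge F_0(\xi)$. \qed

\section{Concluding remarks}\label{sec:end}

For large cliques, the extremal graphs of the classical density theorem also govern the sums $S_\ell$, with one component for each eigenvalue. We end with the cases that our proof does not reach.

\paragraph{The remaining range for two eigenvalues.}
The splitting theorem does not see eigenvalues below $C\sqrt m/r$, where $C$ is a constant. This is the size of a part of the Tur\'an graph, and it is the reason for the window above the threshold.

\begin{problem}
Does Theorem \ref{thm:main} hold for $\ell=2$ with $C_2=0$ and for every $r\ge3$?
\end{problem}

A positive answer would give a counting version of the Bollob\'as--Nikiforov inequality over its whole range.

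\paragraph{Further directions.}
First, it would be interesting to describe the unions that attain $\Phi_\ell$ beyond the range of Corollary \ref{cor:explicit}. By Lemma \ref{lem:Phi}, the value tends to that of $\ell$ equal cliques as $\sigma\to1$. Second, our constants depend badly on $\ell$, and one may ask how fast $\ell$ can grow with $r$. Third, Theorem \ref{thm:split} applies to every graph $F$ with many edges. For color-critical graphs other than cliques, the main missing ingredient is an analogue of Proposition \ref{prop:one}.

\end{document}
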